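\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ko}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\Ca}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Se}{\mathscr{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
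\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\um}{\underline{m}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rn}{R^{\mathrm{norm}}}
\newcommand{\Ru}{R^{\mathrm{univ}}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[A counting proof of KLR-type duality]
{A counting proof of KLR-type duality for twisted quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a Dynkin quiver of type $A_N$ or $D_N$, and let $R$ be its
quiver Hecke algebra. Kang, Kashiwara, Kim and Oh proved that the duality
functor from $\Rep(R)$ to the category $\Ca_Q^{(2)}$ over the quantum affine
algebra of type $A_N^{(2)}$ or $D_N^{(2)}$ is faithful, is bijective on simple
objects, and identifies the Grothendieck rings. We give a shorter proof, which
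covers the untwisted types at the same time. A descent on highest weights shows
that the functor reaches all the fundamental modules of the category, and the
theorem follows by counting Kostant partitions. The argument makes no appeal to
cuspidal modules, minimal pairs or Dorey's rule.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
\cite{KKKO16}, which relates quiver Hecke algebras to twisted quantum affine
algebras.

Quantum affine Schur-Weyl duality in its original form produces representations
of the quantum affine algebra of type $A$ from representations of affine Hecke
algebras (see \cite{CP96a}). Kang, Kashiwara and Kim \cite{KKK18} replaced the
affine Hecke algebra by a quiver Hecke algebra $R$, determined by the poles of
the R-matrices of a chosen family of modules. They obtained a tensor functor on
the category $\Rep(R)$ of finite-dimensional nilpotent $R$-modules, and this
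functor is exact when $R$ is of finite type.

Let $Q$ be a Dynkin quiver of type $A_N$ ($N\ge2$) or $D_N$ ($N\ge4$). For
$t=1,2$, let $\g^{(t)}$ be the affine Lie algebra of type $A_N^{(t)}$ or
$D_N^{(t)}$ accordingly. The Auslander-Reiten quiver of $Q$ attaches a
fundamental $U_q'(\g^{(t)})$-module $V_Q^{(t)}(\beta)$ to each positive root
$\beta$. These modules determine a category $\Ca_Q^{(t)}$, due to Hernandez and
Leclerc \cite{HL15} for $t=1$. Those attached to the simple roots determine an
exact duality functor $\F_Q^{(t)}$ on $\Rep(R)$, with the same $R$ for both
values of $t$.

We prove the following assertions, first obtained in \cite{KKK15} for $t=1$ and
in \cite{KKKO16} for $t=2$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:dim}).
\begin{enumerate}[(i)]
\item The image of a simple module under $\F_Q^{(t)}$ is simple.
\item The simple objects of $\Rep(R)$ and of $\Ca_Q^{(t)}$ correspond
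bijectively under $\F_Q^{(t)}$.
\item The functor $\F_Q^{(t)}$ takes values in $\Ca_Q^{(t)}$ and is faithful.
\item It gives an isomorphism of rings $\K(\Rep(R))\isoto\K(\Ca_Q^{(t)})$.
\item The resulting isomorphism $\K(\Ca_Q^{(1)})\isoto\K(\Ca_Q^{(2)})$ respects
simple classes and dimensions.
\end{enumerate}

The proof in \cite{KKKO16} computes the image of each simple module. For this it
needs McNamara's cuspidal modules, with their exact sequences and triangularity
\cite{Mc15}, Dorey's rule \cite{CP96b} with its twisted version \cite{Oh15}, and
the classification of minimal pairs in types $A$ and $D$ carried out in
\cite{OhA,OhD}.

We replace this computation by a count. The functor sends a simple module to a
simple module or to zero, and in weight $\mu$ both categories have one simple
object for each Kostant partition of $\mu$. So it is enough to show that every
simple object of $\Ca_Q^{(t)}$ is reached, and for this it is enough to reach
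each $V_Q^{(t)}(\al)$. Among the simple objects of weight $\al$ that are reached,
take one whose highest weight is minimal. If its Kostant partition had several
parts, two of them would have negative scalar product, because $(\al,\al)=2$. The
tensor product of the parts would then be reducible, contradicting minimality.

As in \cite{KKKO16}, we take from the literature the construction and exactness
of the functor, the denominator formulas, the basic theory of simple modules on
both sides and, for (v) only, Hernandez's comparison of fundamental modules
\cite{He10}. We also use two later ideas. One is Fujita's reading of pole orders
as dimensions of extension groups \cite{Fu22a}. The other is the behavior on
subquotients of the invariants of Kashiwara, Kim, Oh and Park \cite{KKOP20}; we
include its proof. As far as we know, the descent and its combination with the
count are new.

Several later works are closely related. In \cite{KKOP24}, assertion (i) is
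proved for all strong duality data by means of affinizations, root modules and
determinantial modules; that theorem does not by itself identify the image with
$\Ca_Q^{(t)}$. Fujita \cite{Fu22b} and Naoi \cite{Na21} use affine highest weight
categories to prove that the functors are equivalences, a stronger statement
which we do not reprove. Fujita and Qin \cite{FQ26} and Negu\c{t} and Wang
\cite{NW26} show that Hernandez's folding of $q$-characters respects simple
modules, which bears on (v).

The sections are arranged as follows. Sections~\ref{sec:prelim} and
\ref{sec:functor} state the results that we quote. In Section~\ref{sec:fund} we
put the untwisted and twisted denominators into a common form.
Section~\ref{sec:main} contains the proof of (i)--(v). Section~\ref{sec:R}
supplies the proof of a general property of R-matrices used there.

\section{Background on quiver Hecke algebras and quantum affine algebras}
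\label{sec:prelim}

The base field $\ko$ is the algebraic closure of $\C(q)$ in
$\bigcup_{m>0}\C((q^{1/m}))$.

\subsection{Quiver Hecke algebras}
Let $I=\{1,\dots,N\}$ be the vertex set of $Q$. In type $D_N$, the vertices $N-1$
and $N$ are both joined to $N-2$. Let $\Delta^+$ be the set of positive roots,
$\al_i$ ($i\in I$) the simple roots and $\mathsf Q^+=\sum_i\Z_{\ge0}\al_i$. We
normalize the scalar product so that $(\al,\al)=2$ for all roots $\al$. For
$\mu\in\mathsf Q^+$, let $\KP(\mu)$ be the set of \emph{Kostant partitions} of
$\mu$, that is, of multisets of positive roots with sum $\mu$.

Let $\mathsf d_{ij}$ be the number of arrows from $j$ to $i$ in $Q$. We denote by
$R(\mu)$ the quiver Hecke algebra \cite{KL09,KL11,R08} with parameters
$(u-v)^{\mathsf d_{ij}}(v-u)^{\mathsf d_{ji}}$ ($i\ne j$). Let $\Rep(R(\mu))$ be
the category of its finite-dimensional modules on which the polynomial generators
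act nilpotently, and let $\Irr R(\mu)$ be the set of classes of simple objects.
The convolution product $\circ$ makes $\Rep(R)=\bigoplus_\mu\Rep(R(\mu))$ a
tensor category. The unique simple object of $\Rep(R(\al_i))$ is written $L(i)$.

\begin{theorem}[\cite{KL09,KL11,LV11}]\label{thm:KLR}\hfill
\begin{enumerate}[\rm(i)]
\item We have $|\Irr R(\mu)|=|\KP(\mu)|$.
\item If $\mu\neq0$, every $S\in\Irr R(\mu)$ is the image of a homomorphism
$L(i)\circ S'\to S'\circ L(i)$ for some $i\in I$ and $S'\in\Irr R(\mu-\al_i)$.
\end{enumerate}
\end{theorem}

Part (i) is the equality of ranks in the categorification theorem. For (ii),
Frobenius reciprocity gives a surjection $L(i)\circ S'\to S$. Simple modules are
self-dual and duality reverses convolution products, so the dual map is an
injection $S\to S'\circ L(i)$.

\subsection{Quantum affine algebras}
Let $\g$ be an affine Lie algebra with classical part $\g_0$, and let $\Ca_\g$ be
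the category of finite-dimensional integrable $U_q'(\g)$-modules. Our conventions
are those of \cite{AK97,KKKO16}. By a \emph{fundamental module} we mean any
spectral shift $V(\varpi_i)_x$ ($x\in\ko^\times$).

For classical weights of level zero, write $\la\le\la'$ if $\la'-\la$ is a
non-negative rational combination of the simple roots of $\g_0$. Then
$\varpi_i>0$. A simple module $M$ has a largest weight $\la(M)$, of multiplicity
one, and $\la(V(\varpi_i)_x)=\varpi_i$.

The category $\Ca_\g$ is rigid. Let $\D$ denote the right dual, so that
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(U\otimes T,L)&\simeq\Hom(T,\D U\otimes L),\\
\Hom(T\otimes U,L)&\simeq\Hom(T,L\otimes\D^{-1}U).
\end{aligned}
\end{equation}
We have $\D V(\varpi_i)_x\simeq V(\varpi_{i^*})_{p^*x}$, where $i\mapsto i^*$ is
the involution defined by the longest element of the Weyl group of $\g_0$ and
$p^*$ is, up to sign, a positive power of $q$.

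For simple modules $M$ and $M'$, let $d_{M,M'}(z)$ be the denominator of the
normalized R-matrix $\Rn_{M,M'}(z)$. We have
$d_{M_x,M'_y}(z)\doteq d_{M,M'}(yz/x)$, where $\doteq$ means equality up to a unit
of $\ko[z^{\pm1}]$. Following \cite{KKOP20}, set
\[
\de(M,M')=\operatorname{ord}_{z=1}\bigl(d_{M,M'}(z)\,d_{M',M}(z^{-1})\bigr).
\]
The quiver $\Se(\g)$ has the isomorphism classes of fundamental modules as
vertices, and $\operatorname{ord}_{z=1}d_{U,U'}(z)$ arrows from $U$ to $U'$. Thus
$\de(U,U')$ counts the arrows between $U$ and $U'$ in both directions. An arrow
increases the $q$-adic valuation of the spectral parameter, so $\Se(\g)$ has no
oriented cycles.

An enumeration $U_1,\dots,U_r$ of a finite multiset $\um$ of vertices is called
\emph{admissible} if there is no arrow from $U_k$ to $U_l$ for $k<l$.

\begin{theorem}[{\cite{AK97,Kas02}; see \cite[Theorem 2.2.1]{KKK18}}]
\label{thm:class}
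For an admissible enumeration of $\um$, the head $V(\um)$ of
$U_1\otimes\cdots\otimes U_r$ is simple, depends only on $\um$, and satisfies
$\la(V(\um))=\sum_k\la(U_k)$. The map $\um\mapsto V(\um)$ is a bijection onto the
set of classes of simple objects of $\Ca_\g$.
\end{theorem}

Fundamental modules are real, so the theory of real simple modules applies to
them.

\begin{theorem}[{\cite{KKKO15,KKOP20}; cf.\ \cite[Proposition 3.2.9]{KKKO18}}]
\label{thm:real}
Let $U$ be a fundamental module and $M$ a simple module.
\begin{enumerate}[\rm(i)]
\item Every non-zero homomorphism $U\otimes M\to M\otimes U$ has simple image.
\item Each of $U\otimes M$ and $M\otimes U$ is simple if and only if
$\de(M,U)=0$.
\end{enumerate}
\end{theorem}

For $M$ simple and $U$ fundamental, put
\[
\Lambda^\infty(M,U)=\sum_{n\in\Z}(-1)^n\,\de(M,\D^nU).
\]
The sum is finite because $\D^2U\simeq U_{(p^*)^2}$. The next proposition is due
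to Kashiwara, Kim, Oh and Park \cite{KKOP20}. We prove it in Section~\ref{sec:R}.

\begin{proposition}\label{prop:sub}
Let $U_1,\dots,U_r$ and $U$ be fundamental modules, and let $L$ be a simple
subquotient of $U_1\otimes\cdots\otimes U_r$. Then
\[
\de(L,U)\le\sum_k\de(U_k,U)\qquad\text{and}\qquad
\Lambda^\infty(L,U)=\sum_k\Lambda^\infty(U_k,U).
\]
\end{proposition}

\section{Duality functors and the derived category of $Q$}\label{sec:functor}

\subsection{KLR-type duality functors}
We need the general construction only in the following case.

\begin{theorem}[\cite{KKK18}]\label{thm:functor}
Let $\{U_i\}_{i\in I}$ be fundamental modules such that $\Se(\g)$ has exactly
$\mathsf d_{ij}$ arrows from $U_i$ to $U_j$ for all $i,j\in I$. Then there is an
exact functor $\F\colon\Rep(R)\to\Ca_\g$ with $\F(R(0))\simeq\ko$,
$\F(L(i))\simeq U_i$ and $\F(M\circ M')\simeq\F(M)\otimes\F(M')$.
\end{theorem}

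\subsection{The derived category}
In this subsection we fix notation for representations of $Q$; see
\cite{Ha88,HL15}. Choose a height function $\xi\colon I\to\Z$, so that
$\xi_i=\xi_j+1$ for every arrow $i\to j$. Put
$\widehat Q_0=\{(i,p)\in I\times\Z\mid p\equiv\xi_i \bmod 2\}$. The Coxeter number
$h$ is $N+1$ in type $A_N$ and $2N-2$ in type $D_N$.

Every indecomposable object of the bounded derived category $D^b(Q)$ is of the
form $M_\beta[n]$ for a unique $(\beta,n)\in\Delta^+\times\Z$. Here $M_\beta$ is
the indecomposable representation with dimension vector $\beta$. Let $\tau$ be
the Auslander-Reiten translation and $E_i$ the injective hull of $M_{\al_i}$. The
map
\[
(i,p)\longmapsto X(i,p):=\tau^{(\xi_i-p)/2}E_i
\]
is a bijection from $\widehat Q_0$ to the classes of indecomposable objects, and
\begin{equation}\label{eq:shift}
X(i,p)[1]\simeq X(i^*,p+h).
\end{equation}
The bijection $\phi$ of \cite{HL15,KKKO16} is given by $\phi(i,p)=(\beta,n)$ when
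$X(i,p)\simeq M_\beta[n]$. The groups $\Ext^n(M_\beta,M_\gamma)$ vanish for
$n\ne0,1$, and the symmetrized Euler form is the scalar product:
\begin{equation}\label{eq:Euler}
(\beta,\gamma)=\sum_{n=0,1}(-1)^n
\bigl(\dim\Ext^n(M_\beta,M_\gamma)+\dim\Ext^n(M_\gamma,M_\beta)\bigr).
\end{equation}

\section{Fundamental modules in untwisted and twisted types}\label{sec:fund}

In this section we show that, for both values of $t$, the arrows of
$\Se(\g^{(t)})$ are described by $D^b(Q)$.

\subsection{Denominators}
Write $V^{(t)}(\varpi_i)$ for the fundamental representations of
$U'_q(\g^{(t)})$, and $d^{(t)}_{ij}=d^{(t)}_{ji}$ for their denominators. For
$t=2$ the indices run up to $\lfloor(N+1)/2\rfloor$ in type $A$ and up to $N-1$
in type $D$, numbered as in \cite{KKKO16}.

\begin{theorem}[\cite{DO94,AK97,KKK15,Oh15}]\label{thm:den}
In type $A_N$,
\begin{align*}
d^{(1)}_{ij}(z)&=\prod_{s=1}^{\min(i,j,h-i,h-j)}\bigl(z-(-q)^{|i-j|+2s}\bigr),\\
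d^{(2)}_{ij}(z)&=\prod_{s=1}^{\min(i,j)}\bigl(z-(-q)^{|i-j|+2s}\bigr)
\bigl(z+q^{h}(-q)^{2s-i-j}\bigr).
\end{align*}
In type $D_N$, for $i\le j$,
\begin{align*}
d^{(1)}_{ij}(z)&=\begin{cases}
\prod_{s=1}^{i}(z-(-q)^{j-i+2s})(z-(-q)^{h-i-j+2s})&(j\le N-2),\\
\prod_{s=1}^{i}(z-(-q)^{N-1-i+2s})&(i\le N-2<j),\\
\prod_{s=1}^{\lfloor N/2\rfloor}(z-q^{4s-2})&(i=j\ge N-1),\\
\prod_{s=1}^{\lfloor (N-1)/2\rfloor}(z-q^{4s})&(i=N-1,\ j=N),
\end{cases}\\
d^{(2)}_{ij}(z)&=\begin{cases}
\prod_{s=1}^{i}(z^2-(-q^2)^{j-i+2s})(z^2-(-q^2)^{h-i-j+2s})&(j\le N-2),\\
\prod_{s=1}^{i}(z^2+(-q^2)^{N-1-i+2s})&(i<j=N-1),\\
\prod_{s=1}^{N-1}(z+(-q^2)^{s})&(i=j=N-1).
\end{cases}
\end{align*}
\end{theorem}

Fujita \cite[Theorem 1.2]{Fu22a} identified the untwisted multiplicities: for
$(i,p),(j,r)\in\widehat Q_0$,
\begin{equation}\label{eq:Fujita}
\operatorname{ord}_{z=(-q)^{r-p}}d^{(1)}_{ij}(z)
=\dim\Ext^1\bigl(X(j,r),X(i,p)\bigr).
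\end{equation}
(His normalization of the fundamental modules has $q$ in place of $-q$.) In our
types this is also an elementary check. For either side, the generating function
$n_{ij}(y)$ with weights $y^{r-p}$ solves the system
\[
(y+y^{-1})\,n_{ij}-\sum_{k\text{ adjacent to }j}n_{ik}
=\delta_{ij}\,y+\delta_{i^*j}\,y^{h+1},
\]
which has a unique solution. On the left one sums the geometric progressions
coming from Theorem~\ref{thm:den}, and on the right one uses the
Auslander-Reiten triangles.

\subsection{Folding}
Define an involution $\sigma$ of $I$, a sign $\eps$, indices $\bar\imath$ and
constants $\omega_i$ as follows.
\begin{itemize}
\item In type $A_N$, let $\sigma i=h-i$, $\eps=(-1)^N$ and
$\bar\imath=\min(i,h-i)$. Let $\omega_i=1$ if $i=\bar\imath$ and $\omega_i=\eps$
otherwise.
\item In type $D_N$, let $\sigma$ exchange $N-1$ and $N$, and let $\eps=-1$ and
$\bar\imath=\min(i,N-1)$. Let $\omega_i=(\sqrt{-1})^{N-i}$ if $i\le N-2$ and
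$\omega_i=(-1)^i$ otherwise.
\end{itemize}
For $(i,x)\in I\times\ko^\times$, set, as in \cite{KKKO16},
\[
V^{(1)}(i,x)=V^{(1)}(\varpi_i)_x,\qquad
V^{(2)}(i,x)=V^{(2)}(\varpi_{\bar\imath})_{\omega_ix}.
\]
By \cite[\S1.3]{AK97}, the map $V^{(1)}$ is a bijection onto the vertices of
$\Se(\g^{(1)})$. The map $V^{(2)}$ is a surjection onto those of $\Se(\g^{(2)})$,
and its fibers are the orbits of the involution $\theta(i,x)=(\sigma i,\eps x)$.

\begin{lemma}\label{lem:fold}
For $i,j\in I$, we have
$d^{(2)}_{\bar\imath\bar\jmath}(\omega_jz/\omega_i)\doteq
d^{(1)}_{ij}(z)\,d^{(1)}_{i,\sigma j}(\eps z)$.
\end{lemma}

\begin{proof}
Since $d^{(1)}_{\sigma i,\sigma j}=d^{(1)}_{ij}$, the order of each side at
$z=y/x$ depends only on the $\theta$-orbits of $(i,x)$ and $(j,y)$. So we may
assume $i=\bar\imath$ and $j=\bar\jmath$. In type $A$, use
$z+q^h(-q)^{2s-i-j}=\eps(\eps z-(-q)^{h-i-j+2s})$. In the first two cases of type
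$D$, the substitution turns each factor $z^2\mp(-q^2)^\ell$ into
$\pm(z^2-q^{2\ell})$. In the last case, the factors with $s$ odd give
$d^{(1)}_{N-1,N-1}(z)$ and those with $s$ even give $\pm d^{(1)}_{N-1,N}(-z)$.
\end{proof}

For an indecomposable object $X=X(i,p)$ of $D^b(Q)$, put
$V^{(t)}_X=V^{(t)}(i,(-q)^p)$.

\begin{proposition}\label{prop:ext}
Let $t\in\{1,2\}$.
\begin{enumerate}[\rm(i)]
\item The modules $V^{(t)}_X$ are pairwise non-isomorphic, and no arrow of
$\Se(\g^{(t)})$ joins one of them to a vertex outside this family.
\item There are $\dim\Ext^1(Y,X)$ arrows from $V^{(t)}_X$ to $V^{(t)}_Y$.
\item We have $\D V^{(t)}_X\simeq V^{(t)}_{X[1]}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma=\{(i,(-q)^p)\mid(i,p)\in\widehat Q_0\}$. Every zero of $d^{(1)}_{ij}$
is of the form $(-q)^\ell$ with $\ell\equiv\xi_i-\xi_j\bmod2$. Together with
\eqref{eq:Fujita}, this gives (i) and (ii) for $t=1$.

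The sets $\Sigma$ and $\theta\Sigma$ are disjoint. This is clear if $\eps=-1$,
and if $\eps=1$ then $\xi_{\sigma i}\not\equiv\xi_i\bmod 2$. By
Lemma~\ref{lem:fold}, the number of arrows from $V^{(2)}(a)$ to $V^{(2)}(b)$ is
the number from $V^{(1)}(a)$ to $V^{(1)}(b)$ plus the number from $V^{(1)}(a)$ to
$V^{(1)}(\theta b)$. As $\theta$ is an automorphism of $\Se(\g^{(1)})$,
assertions (i) and (ii) for $t=2$ follow from those for $t=1$.

By \eqref{eq:shift}, assertion (iii) follows from
$\D V^{(t)}(i,x)\simeq V^{(t)}(i^*,(-q)^hx)$. For $t=1$ this holds because
$p^*=(-q)^h$. For $t=2$ we have $\D V^{(2)}(i,x)\simeq V^{(2)}(i,p^*x)$, with
$p^*=(-1)^N(-q)^h$. In type $D_N$ with $N$ even, $(i,p^*x)=(i^*,(-q)^hx)$. In all
other cases, $(i,p^*x)=\theta(i^*,(-q)^hx)$.
\end{proof}

We shall also use the following consequence of Hernandez's theorem on twisted
$q$-characters of Kirillov-Reshetikhin modules.

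\begin{proposition}[\cite{He10}]\label{prop:dim}
For $i\in I$, we have
$\dim V^{(1)}(\varpi_i)=\dim V^{(2)}(\varpi_{\bar\imath})$.
\end{proposition}

\section{The functors $\F_Q^{(t)}$}\label{sec:main}

In this section we prove the main results. We fix $t$ and omit it from the
notation until the two types are compared.

Put $V_Q(\beta)=V_{M_\beta}$ for $\beta\in\Delta^+$. For a Kostant partition
$\um=\{\beta_1,\dots,\beta_r\}$, let $V_Q(\um)$ be the simple module attached to
$\{V_Q(\beta_1),\dots,V_Q(\beta_r)\}$ by Theorem~\ref{thm:class}. Distinct
partitions give non-isomorphic modules.

\begin{definition}
An object of $\Ca_\g$ belongs to the full subcategory $\Ca_Q$ if each of its
composition factors is isomorphic to some $V_Q(\um)$.
\end{definition}

This agrees with the definition in \cite{KKKO16}, where the roots are listed in
an order refining the reverse of the path order on the Auslander-Reiten quiver.
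Indeed, $\Ext^1(Y,X)\ne0$ implies that there is a path from $X$ to $Y$, so such a
listing is admissible.

Since $\dim\Ext^1(M_{\al_j},M_{\al_i})=\mathsf d_{ij}$,
Proposition~\ref{prop:ext}\,(ii) shows that Theorem~\ref{thm:functor} applies to
$U_i=V_Q(\al_i)$. We denote the resulting exact functor by $\F_Q$.

We first show that tensor products stay in $\Ca_Q$ and respect the sum of the
roots. For $t=1$, stability was proved with $q$-characters in \cite{HL15}. The
use of $\Lambda^\infty$ to record the sum comes from \cite{KKOP22}.

\begin{lemma}\label{lem:closed}
Every simple subquotient $L$ of $V_Q(\beta_1)\otimes\cdots\otimes V_Q(\beta_r)$
is isomorphic to $V_Q(\um)$ for some $\um\in\KP(\beta_1+\cdots+\beta_r)$.
\end{lemma}

\begin{proof}
Say that $V_{M_\beta[n]}$ has \emph{degree} $n$. By Proposition~\ref{prop:ext},
the functor $\D$ raises the degree by one. Moreover, if one end of an arrow has a
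degree then so does the other, and the degree increases by $0$ or $1$ along the
arrow.

Write $L=V(\underline n)$ for a multiset $\underline n$ of fundamental modules.
Let $U$ be a sink of the full subquiver on $\underline n$. Some admissible
enumeration begins with $U$, so there is a surjection $U\otimes T\to L$, where
$T$ is the product of the remaining members. By \eqref{eq:adj} we get a non-zero
map $T\to\D U\otimes L$. It is not surjective, because the weights of $T$ are
smaller than $\la(L)$ while the target has the weight $\la(\D U)+\la(L)$. Hence
$\D U\otimes L$ is not simple, and $\de(L,\D U)>0$ by
Theorem~\ref{thm:real}\,(ii). By Proposition~\ref{prop:sub}, an arrow joins
$\D U$ to some $V_Q(\beta_k)$. Thus $\D U$ has degree at most $1$, and $U$ has
degree at most $0$.

If $U$ is a source, some admissible enumeration ends with $U$. The second
isomorphism in \eqref{eq:adj} shows in the same way that $\D^{-1}U$ is joined to
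some $V_Q(\beta_k)$, so $U$ has degree at least $0$. Every member of
$\underline n$ lies on a path, possibly of length zero, from a source to a sink.
Therefore all members have degree $0$, and $L\simeq V_Q(\um)$ with
$\um\in\KP(\mu)$ for some $\mu$.

Finally, Proposition~\ref{prop:ext} and \eqref{eq:Euler} give
\begin{align*}
\Lambda^\infty(V_Q(\beta),V_Q(\gamma))
&=\sum_n(-1)^n\bigl(\dim\Ext^{1+n}(M_\beta,M_\gamma)
+\dim\Ext^{1-n}(M_\gamma,M_\beta)\bigr)\\
&=-(\beta,\gamma).
\end{align*}
Apply Proposition~\ref{prop:sub} to the given tensor product and to the one
defining $V_Q(\um)$. We obtain
$(\sum_k\beta_k,\gamma)=-\Lambda^\infty(L,V_Q(\gamma))=(\mu,\gamma)$ for all
$\gamma\in\Delta^+$. Hence $\mu=\sum_k\beta_k$.
\end{proof}

The next lemma is a familiar application of Theorem~\ref{thm:real}; compare
\cite[\S4]{KKKO16} and \cite[\S4]{KKOP24}.

\begin{lemma}\label{lem:zero}
If $S\in\Irr R(\mu)$, then $\F_Q(S)$ is simple or zero.
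\end{lemma}

\begin{proof}
We use induction on the height of $\mu$, the case $\mu=0$ being clear. By
Theorem~\ref{thm:KLR}\,(ii) and exactness, $\F_Q(S)$ is the image of a map
$V_Q(\al_i)\otimes\F_Q(S')\to\F_Q(S')\otimes V_Q(\al_i)$, where $\F_Q(S')$ is
simple or zero. Now apply Theorem~\ref{thm:real}\,(i).
\end{proof}

Let $\cI_\mu$ be the set of classes of the non-zero modules $\F_Q(S)$ with
$S\in\Irr R(\mu)$. By Lemma~\ref{lem:zero} and exactness, $\cI_\mu$ contains all
composition factors of $\F_Q(M)$ for $M\in\Rep(R(\mu))$. Taking a convolution
product for $M$, we find:
\begin{equation}\label{eq:mult}
\parbox{0.8\textwidth}{if $L_k\in\cI_{\mu_k}$ for $1\le k\le r$, then all
composition factors of $L_1\otimes\cdots\otimes L_r$ lie in
$\cI_{\mu_1+\cdots+\mu_r}$.}
\end{equation}
In particular $\cI_\mu$ is non-empty, since $V_Q(\al_i)\in\cI_{\al_i}$. Every
$S\in\Irr R(\mu)$ is a quotient of some $L(i_1)\circ\cdots\circ L(i_n)$, so
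Lemma~\ref{lem:closed} gives
\begin{equation}\label{eq:incl}
\cI_\mu\subset\{V_Q(\um)\mid\um\in\KP(\mu)\}.
\end{equation}

\begin{proposition}\label{prop:descent}
For every $\al\in\Delta^+$, we have $V_Q(\al)\in\cI_\al$.
\end{proposition}

\begin{proof}
We use induction on the height of $\al$. Choose $L\in\cI_\al$ with $\la(L)$
minimal. By \eqref{eq:incl}, $L\simeq V_Q(\um)$ with
$\um=\{\beta_1,\dots,\beta_r\}\in\KP(\al)$. We must show that $r=1$.

Suppose $r\ge2$. From
\[
2=(\al,\al)=2r+2\sum_{k<l}(\beta_k,\beta_l)
\]
we see that two parts have negative scalar product, say $(\beta_1,\beta_2)<0$. By
\eqref{eq:Euler}, there is a non-zero $\Ext^1$ between $M_{\beta_1}$ and
$M_{\beta_2}$. By Proposition~\ref{prop:ext}\,(ii) and
Theorem~\ref{thm:real}\,(ii), the module $V_Q(\beta_1)\otimes V_Q(\beta_2)$ is
not simple. So neither is
\[
T=V_Q(\beta_1)\otimes\cdots\otimes V_Q(\beta_r).
\]
The largest weight of $T$ is $\la(L)$, and it has multiplicity one. Hence $T$ has
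a composition factor $L'$ with $\la(L')<\la(L)$. Each $\beta_k$ has smaller
height than $\al$, so $V_Q(\beta_k)\in\cI_{\beta_k}$. Then $L'\in\cI_\al$ by
\eqref{eq:mult}, contradicting the choice of $L$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $t\in\{1,2\}$. For each $\mu\in\mathsf Q^+$, the functor $\F^{(t)}_Q$ induces
a bijection
\[
\Irr R(\mu)\isoto\{V^{(t)}_Q(\um)\mid\um\in\KP(\mu)\}.
\]
It is an exact faithful functor from $\Rep(R)$ to $\Ca^{(t)}_Q$. The category
$\Ca_Q^{(t)}$ is stable under tensor products, and $\F^{(t)}_Q$ induces a ring
isomorphism $\varphi^{(t)}\colon\K(\Rep(R))\isoto\K(\Ca^{(t)}_Q)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:descent} and \eqref{eq:mult}, the set $\cI_\mu$ contains
$V_Q(\um)$ for every $\um\in\KP(\mu)$. So the $|\KP(\mu)|$ distinct modules
$V_Q(\um)$ are all images of elements of $\Irr R(\mu)$. By
Theorem~\ref{thm:KLR}\,(i), this set has exactly $|\KP(\mu)|$ elements. The
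bijection follows.

Being exact, $\F_Q$ therefore takes values in $\Ca_Q$ and kills no non-zero
object. Hence it is faithful. Lemma~\ref{lem:closed} shows that $\Ca_Q$ is stable
under tensor products. The ring homomorphism $\varphi^{(t)}$ maps the basis of
simple classes bijectively onto the basis of simple classes, so it is an
isomorphism.
\end{proof}

\begin{corollary}\label{cor:dim}
The ring isomorphism $\varphi=\varphi^{(2)}\circ(\varphi^{(1)})^{-1}$ sends
$[V_Q^{(1)}(\um)]$ to $[V_Q^{(2)}(\um)]$ for every Kostant partition $\um$, and
it preserves dimensions.
\end{corollary}

\begin{proof}
For $\um\in\KP(\mu)$, let $S^{(t)}(\um)\in\Irr R(\mu)$ be the preimage of
$V_Q^{(t)}(\um)$. We show by induction on the height of $\mu$ that it does not
depend on $t$.

Suppose that $\um$ has at least two parts, and enumerate them admissibly as
$\beta_1,\dots,\beta_r$. Admissibility does not depend on $t$ by
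Proposition~\ref{prop:ext}\,(ii), and the modules
$S(\beta_k)=S^{(t)}(\{\beta_k\})$ do not depend on $t$ by induction. Let $S$ be a
simple quotient of $S(\beta_1)\circ\cdots\circ S(\beta_r)$. Then $\F_Q^{(t)}(S)$
is a simple quotient of
$V^{(t)}_Q(\beta_1)\otimes\cdots\otimes V^{(t)}_Q(\beta_r)$, so it is
$V_Q^{(t)}(\um)$. Thus $S^{(1)}(\um)=S=S^{(2)}(\um)$. At most one element of
$\KP(\mu)$ has fewer than two parts. The two bijections
$\KP(\mu)\to\Irr R(\mu)$ agree at all other elements, so they agree there too.

By Lemma~\ref{lem:closed}, the product $\prod_{\beta\in\um}[V_Q^{(1)}(\beta)]$ is
the sum of $[V_Q^{(1)}(\um)]$ and of classes $[V_Q^{(1)}(\um')]$ with
$\um'\in\KP(\mu)$ and smaller largest weight. Hence the classes
$[V_Q^{(1)}(\beta)]$ generate the ring $\K(\Ca_Q^{(1)})$. The ring homomorphisms
$\dim$ and $\dim\circ\,\varphi$ agree on these generators by
Proposition~\ref{prop:dim}, so they are equal.
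\end{proof}

\begin{remark}
One also recovers the formula $\F^{(t)}_Q(S_Q(\al))\simeq V^{(t)}_Q(\al)$ of
\cite{KKK15,KKKO16}, where $S_Q(\al)$ is the cuspidal module for a reduced word
adapted to $Q$. By \cite{Mc15}, the heads of the ordered products of cuspidal
modules are simple and pairwise non-isomorphic, and the order in question is
admissible. Assume that $S_Q(\beta)=S(\beta)$ for all $\beta$ of smaller height
than $\al$. The proof above shows that the head attached to $\um\in\KP(\al)$ is
$S^{(t)}(\um)$ whenever $\um\ne\{\al\}$. So the remaining head $S_Q(\al)$ is
$S(\al)$.
\end{remark}

\section{Proof of Proposition \ref{prop:sub}}\label{sec:R}

We now give the proof deferred from Section~\ref{sec:prelim}. It uses the
renormalizing coefficients of \cite{KKOP20} and works in every affine type.

Put $A=\ko[z^{\pm1}]$, and let $P_z=A\otimes P$ be the affinization of
$P\in\Ca_\g$. We recall the standard properties of the universal R-matrix
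(\cite[Appendix A]{AK97}, \cite{Kas02}). After extending scalars to $\ko((z))$, it
gives isomorphisms $\Ru_{M,P}\colon M\otimes P_z\to P_z\otimes M$. They are
functorial in $M$ and $P$, and satisfy
\begin{align}
\Ru_{M\otimes M',P}&=(\Ru_{M,P}\otimes1)(1\otimes\Ru_{M',P}),\label{eq:hex1}\\
\Ru_{M,P\otimes P'}&=(1\otimes\Ru_{M,P'})(\Ru_{M,P}\otimes1).\label{eq:hex2}
\end{align}
If $M$ and $P$ are simple, then $\Ru_{M,P}=a_{M,P}(z)\Rn_{M,P}(z)$ for some
$a_{M,P}\in\ko((z))^\times$. We regard these maps as matrices with respect to
weight bases of $M$ and $P$.

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Let $M$ and $P$ be simple, and put $c_{M,P}=d_{M,P}/a_{M,P}$. The entries of
$\Rn_{M,P}$ include $1$ and have least common denominator $d_{M,P}$. Hence the
entries of $\Ru_{M,P}$ generate the $A$-module $c_{M,P}^{-1}A$. The inverse of
$\Rn_{M,P}(z)$ is $\Rn_{P,M}(z^{-1})$, so the entries of $(\Ru_{M,P})^{-1}$
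generate $\bigl(a_{M,P}(z)\,d_{P,M}(z^{-1})\bigr)^{-1}A$.

Apply \eqref{eq:hex2} and functoriality to the evaluation map
$P\otimes\D P\to\ko$. This shows that $\Ru_{M,\D P}$ is the transpose of
$(\Ru_{M,P})^{-1}$ in the factor $P$. In particular the two matrices have the same
entries, and therefore
\begin{equation}\label{eq:cross}
c_{M,P}(z)\,c_{M,\D P}(z)\doteq d_{M,P}(z)\,d_{P,M}(z^{-1}).
\end{equation}

By \eqref{eq:hex1}, multiplication by $\prod_kc_{U_k,P}$ brings the entries of
$\Ru_{U_1\otimes\cdots\otimes U_r,P}$ into $A$. By functoriality it does the same
for $\Ru_{L,P}$. Hence
\[
f_P:=c_{L,P}^{-1}\prod_kc_{U_k,P}
\]
is a non-zero element of $A$. Let $v_n\ge0$ be the order of $f_{\D^nU}$ at $z=1$.
From \eqref{eq:cross} we obtain
\[
\sum_k\de(U_k,\D^nU)-\de(L,\D^nU)=v_n+v_{n+1}\qquad(n\in\Z).
\]
The case $n=0$ gives the inequality. Since
$f_{\D^{n+2}U}(z)\doteq f_{\D^nU}((p^*)^2z)$ and $p^*$ is not a root of unity,
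only finitely many $v_n$ are non-zero. The alternating sum of the right-hand
sides therefore vanishes, which gives the equality.
\end{proof}

\end{document}
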